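\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The forced discrete coagulation equation\\ without a smallness condition}
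\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Smoluchowski's discrete coagulation equation with injection and removal of clusters. Kuehn and Throm proved exponential convergence to a unique equilibrium when the injection is small. We remove the smallness condition for all positive semidefinite kernels, by showing that the flow then contracts the Hellinger distance. For these kernels we also obtain global well-posedness without any growth condition, and hence beyond gelation. In general the smallness condition cannot be removed: for a class containing the Brownian and the shear kernel we construct injection and removal rates with two equilibria, and others with time-periodic solutions. In particular, for the kernel $k^\alpha\ell^\beta+k^\beta\ell^\alpha$, convergence to equilibrium holds for every admissible forcing if and only if $\alpha=\beta$.
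\end{abstract}

\section{Introduction}

\subsection{Forced coagulation and its long-time behaviour}

This article is concerned with the system
\begin{equation}\label{eq:smol}
 \ddt c_k=\cC_k(c)+s_k-r_kc_k,\qquad
 \cC_k(c):=\frac12\sum_{\ell=1}^{k-1}a_{k-\ell,\ell}c_{k-\ell}c_\ell-c_k\sum_{\ell=1}^\infty a_{k,\ell}c_\ell ,
\end{equation}
for the densities $c_k(t)$ of clusters of size $k\in\N$. Clusters of sizes $k$ and $\ell$ merge at rate $a_{k,\ell}$, while $s_k$ and $r_k$ are the rates of injection and removal. Standard kernels are those for Brownian motion and for shear flow,
\begin{equation}\label{eq:physical}
 a_{k,\ell}=(k^{1/3}+\ell^{1/3})(k^{-1/3}+\ell^{-1/3}),\qquad a_{k,\ell}=(k^{1/3}+\ell^{1/3})^3,
\end{equation}
and the model family
\begin{equation}\label{eq:model}
 a_{k,\ell}=k^\alpha\ell^\beta+k^\beta\ell^\alpha,\qquad 0\le\alpha\le\beta\le1 .
\end{equation}

One would like to know whether input and output drive the system to a unique equilibrium. Existence of equilibria was studied by Crump and Seinfeld \cite{CS}, and for $r\equiv0$ in \cite{FLNV,Lau20}. Hendriks and Ziff \cite{HZ} analysed steady states for $a_{k,\ell}=(k\ell)^\alpha$ with constant removal, where gelation may occur. For $r\equiv0$ and the constant kernel, convergence to equilibrium is classical, see \cite{Dub} and the account in \cite{Lau20}.

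The closest earlier work is that of Kuehn and Throm \cite{KT}. Adapting a weighted $\ell^1$ estimate of Fournier and Mischler \cite{FM}, they proved for a large class of coefficients that a unique equilibrium attracts all solutions exponentially fast, provided that the injection is small compared with the removal. They suggested that the conclusion holds more widely, and showed by an example that their method is limited. We know of no convergence result for \eqref{eq:smol} with large sources beyond explicitly solvable cases. For the related coagulation-fragmentation equation without detailed balance, arbitrary mass has recently been reached for rates close to constants \cite{BT}.

There is also evidence against convergence. Ball et al.\ \cite{BCJRZ} observed oscillations numerically, for strongly nonlocal kernels with a monomer source and a cut-off at large sizes. For Becker--D\"oring models, in which clusters also fragment, periodic solutions were constructed in \cite{PV} in the presence of atomisation, and supported by asymptotics and numerics in \cite{NPSV} in the presence of injection and depletion. We are not aware of an earlier proof of oscillations for \eqref{eq:smol}.

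We show that both kinds of behaviour occur, and within the family \eqref{eq:model} we determine exactly when the smallness condition can be dropped.

\subsection{Assumptions and main results}

Throughout, $a_{k,\ell}=a_{\ell,k}\ge0$, $r_k\ge0$, $s_k\ge0$ and $\sum_ks_k<\infty$. Let $\ell^1_\mu$ be the space of real sequences with $\|x\|_{\ell^1_\mu}=\sum_kk^\mu|x_k|<\infty$, let $\ell^1=\ell^1_0$, and let $\ell^1_+$ be its positive cone. We write
\[
 \mom_\mu(c)=\sum_kk^\mu c_k,\quad \s_\mu=\sum_kk^\mu s_k,\quad
 \Lambda_k(c)=\sum_\ell a_{k,\ell}c_\ell,\quad \cA(x,y)=\sum_{k,\ell}a_{k,\ell}x_ky_\ell .
\]
The kernel is \emph{positive semidefinite} if $\cA(h,h)\ge0$ for all finitely supported real $h$. Examples are the product kernels $f_kf_\ell$ and their sums, as well as $\min\{k,\ell\}^\nu$ and $(k\ell)^\alpha(k+\ell)^{-\nu}$ with $\nu\ge0$.

We call the coefficients \emph{admissible} if they satisfy the standing assumptions of \cite{KT}:
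\begin{equation}\label{eq:adm}
 a_{k,\ell}\le A_*(k^\alpha\ell^\beta+k^\beta\ell^\alpha),\qquad r_k\ge R_*k^\gamma,\qquad \s_\mu<\infty\ \text{ for all }\mu\ge0,
\end{equation}
with some $A_*,R_*>0$, $0\le\alpha\le\beta\le1$ and $\gamma>\max\{0,\alpha+\beta-1\}$. Admissibility is assumed only where stated.

\begin{definition}\label{def:sol}
A \emph{solution} is a sequence of continuous functions $c_k\colon[0,\infty)\to[0,\infty)$ such that $c(0)\in\ell^1$, each $\Lambda_k(c)$ belongs to $L^1_{\rm loc}([0,\infty))$, and \eqref{eq:smol} holds in time-integrated form. It has \emph{finite mass} if $c(0)\in\ell^1_1$. An \emph{equilibrium} is a solution that is constant in time.
\end{definition}

The global solutions of \cite{KT} are solutions of finite mass in this sense. Our main tool is the squared Hellinger distance
\[
 E(c,d):=\sum_{k=1}^\infty\bigl(\sqrt{c_k}-\sqrt{d_k}\bigr)^2,\qquad c,d\in\ell^1_+ .
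\]

\begin{theorem}\label{thm:psd}
Let the kernel be positive semidefinite, and put $r_{\min}=\inf_kr_k$ and $a_{\min}=\inf_{k,\ell}a_{k,\ell}$.
\begin{enumerate}[(i)]
\item For each initial condition in $\ell^1_+$ there is exactly one solution.
\item Any two solutions satisfy, for all $t\ge0$,
\[
 E(c(t),d(t))\le\ee^{-r_{\min}t}E(c(0),d(0))\qquad\text{and}\qquad a_{\min}\,t\,E(c(t),d(t))\le4 .
\]
\item If $r_{\min}>0$ or $a_{\min}>0$, there is exactly one equilibrium $Q$, and every solution converges to $Q$ in $\ell^1$.
\item If the coefficients are admissible, then all moments of $Q$ are finite. For each $\mu\ge0$ there is a constant $K_\mu$ such that every solution of finite mass satisfies
\[
 \|c(t)-Q\|_{\ell^1_\mu}\le K_\mu\ee^{-R_*(t-T_c)/2}\quad\text{for }t\ge T_c:=1+R_*^{-1}\log\bigl(1+\mom_1(c(0))\bigr).
\]
\end{enumerate}
\end{theorem}

Parts (iii) and (iv) give the conclusions of \cite[Theorems 1.5 and 1.6]{KT} for sources of any size, at a rate that does not depend on the source.

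\begin{remark}
Parts (i)--(iii) involve no growth condition. They cover the model of \cite{HZ} in its gelling regime. They also show that, for $(k\ell)^\alpha$ with $\alpha\ge0$ and $r\equiv0$, the discrete stationary injection solutions of \cite{FLNV} are unique and globally attracting. For $r\equiv s\equiv0$, part (i) gives uniqueness for Smoluchowski's original equation after the gelation time, for instance for $(k\ell)^\alpha$ with any $\alpha>1/2$. This was known for $\alpha=1$, see \cite{NZ} and the references there. For general kernels uniqueness can fail \cite{Nor}.
\end{remark}

For other kernels, smallness is needed only for the negative part of $\cA$.

\begin{theorem}\label{thm:defect}
Let the coefficients be admissible, and let $w_k\ge0$ be such that $\cA(h,h)\ge-(\sum_kw_k|h_k|)^2$ for all finitely supported $h$. Assume that
\[
 \Theta:=\sup_c\ \limsup_{t\to\infty}\ \sum_k\frac{w_k^2}{r_k}\,c_k(t)<1,
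\]
where $c$ ranges over the solutions of finite mass. Then there is exactly one equilibrium $Q$. For each such $c$ and $0<\kappa<(1-\Theta)R_*/2$ there is a time $T$ such that $\|c(t)-Q\|_{\ell^1_\mu}\le K_\mu\ee^{-\kappa(t-T)}$ for all $t\ge T$ and $\mu\ge0$, with $K_\mu$ independent of $c$.
\end{theorem}

This criterion is compared with that of \cite{KT} in Remark~\ref{rem:compare}. The next result shows that some condition is indispensable.

\begin{theorem}\label{thm:counter}
Suppose that, for some $\beta\in(0,1]$,
\begin{equation}\label{eq:indef}
 \lim_{\ell\to\infty}\frac{a_{k,\ell}}{\ell^\beta}\in(0,\infty)\ \text{ exists for each }k,\qquad
 \lim_{\min\{k,\ell\}\to\infty}\frac{a_{k,\ell}}{(k\ell)^\beta}=0 ,
\end{equation}
and let $\gamma>\beta$. For each of the following statements there are a finitely supported source $s$ and rates $r_k>0$, with $r_k=k^\gamma$ for all but finitely many $k$, for which it holds.
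\begin{enumerate}[(a)]
\item Equation \eqref{eq:smol} has at least two equilibria.
\item Equation \eqref{eq:smol} has a non-constant time-periodic solution of finite mass.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:indef} holds for the two kernels \eqref{eq:physical}, with $\beta=1/3$ and $\beta=1$ respectively, and for \eqref{eq:model} whenever $\alpha<\beta$. Since the exponent $\gamma$ in Theorem~\ref{thm:counter} may be taken as large as we like, Theorems~\ref{thm:psd} and~\ref{thm:counter} give the following classification.

\begin{corollary}\label{cor:dichotomy}
For the kernel \eqref{eq:model} and any $\gamma>\max\{0,\alpha+\beta-1\}$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\alpha=\beta$.
\item For all admissible $r$ and $s$ the equilibrium is unique.
\item For all admissible $r$ and $s$ every solution of finite mass converges to some equilibrium.
\end{enumerate}
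\end{corollary}

The exceptional rates in Theorem~\ref{thm:counter}(a) cannot be dispensed with.

\begin{proposition}\label{prop:monotone}
Let $a_{k,\ell}=f_kg_\ell+g_kf_\ell$ with $f_k,g_k,r_k>0$, and let $r_k/f_k$ and $r_k/g_k$ be non-decreasing. Then there is at most one equilibrium. In particular, for \eqref{eq:model} and $r_k=R_*k^\gamma$ with $\gamma\ge\beta$, this holds for every source.
\end{proposition}

We do not decide whether solutions converge when $r_k$ is an exact power, the source is large, and the kernel is given by \eqref{eq:physical} or by \eqref{eq:model} with $\alpha<\beta$.

\subsection{Outline}

Sections~\ref{sec:moments} and~\ref{sec:existence} contain moment bounds and existence results, obtained by familiar methods. The inequality for the Hellinger distance is derived in Section~\ref{sec:inequality}. Theorems~\ref{thm:psd} and~\ref{thm:defect} and Proposition~\ref{prop:monotone} are proved in Section~\ref{sec:convergence}. The examples of Theorem~\ref{thm:counter} are constructed in Section~\ref{sec:examples}.

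\section{Moment estimates}\label{sec:moments}

For finitely supported $\varphi$, every solution satisfies, for almost every $t$,
\begin{equation}\label{eq:weak}
 \ddt\sum_k\varphi_kc_k=\frac12\sum_{k,\ell}a_{k,\ell}c_kc_\ell\,[\varphi_{k+\ell}-\varphi_k-\varphi_\ell]+\sum_k\varphi_k(s_k-r_kc_k).
\end{equation}
Mass may be lost through gelation, but the balance for the number of clusters is always exact.

\begin{lemma}\label{lem:number}
For every solution, $\cA(c,c)$ and $\sum_kr_kc_k$ are locally integrable on $[0,\infty)$, we have $c\in C([0,\infty),\ell^1)$, and
\begin{equation}\label{eq:number}
 \mom_0(c(t))+\int_0^t\Bigl(\frac12\cA(c,c)+\sum_kr_kc_k\Bigr)=\mom_0(c(0))+t\s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:weak} with $\varphi_k=\chi_{\{k\le N\}}$. The bracket lies in $[-2,0]$ and tends to $-1$ as $N\to\infty$. By Fatou's lemma the left-hand side of \eqref{eq:number} is finite, and dominated convergence then gives equality. The non-negative functions $c_k$ and their sum are thus continuous, so $c$ is continuous in $\ell^1$.
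\end{proof}

The next lemma is a version of the estimates in \cite[Section 2]{KT}. We include the argument because our class of solutions is larger.

\begin{lemma}\label{lem:moments}
Let the coefficients be admissible. There are constants $M_\mu$, $\mu\ge0$, such that every solution of finite mass satisfies
\[
 \mom_1(c(t))\le\ee^{-R_*t}\mom_1(c(0))+\s_1/R_*\quad(t\ge0),\qquad \mom_\mu(c(t))\le M_\mu\quad(t\ge T_c).
\]
Every equilibrium satisfies $\mom_\mu(Q)\le M_\mu$.
\end{lemma}

\begin{proof}
Put $\mom^N_\mu=\sum_{k\le N}k^\mu c_k$ and use $\varphi_k=k^\mu\chi_{\{k\le N\}}$ in \eqref{eq:weak}. For $\mu=1$ the bracket is non-positive, so $\ddt\mom_1^N\le\s_1-R_*\mom_1^N$. This gives the first bound and shows that equilibria have finite mass. Moreover $\mom_1\le M_1:=1+\s_1/R_*$ for $t\ge T_c-1$.

It suffices now to treat $\mu\ge2$. The bracket is non-positive unless $k,\ell\le N$. For $\ell\le k\le N$ it is at most $\mu2^{\mu-1}k^{\mu-1}\ell$, and $a_{k,\ell}\le2A_*k^{\alpha+\beta}$. Since $\alpha+\beta-1<\gamma$, we obtain for $t\ge T_c-1$
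\[
 \ddt\mom^N_\mu\le CM_1\mom^N_{\mu+\alpha+\beta-1}+\s_\mu-R_*\mom^N_{\mu+\gamma}
 \le C'-\frac{R_*}2\mom^N_{\mu+\gamma}\le C'-\frac{R_*}{2M_1^{\rho}}(\mom_\mu^N)^{1+\rho}.
\]
The last step is H\"older's inequality, with $\rho=\gamma/(\mu-1)$. Comparison with a supersolution gives $\mom^N_\mu\le C''(1+(t-T_c+1)^{-1/\rho})$, with $C''$ independent of $N$ and $c$.
\end{proof}

\section{Existence of solutions and of equilibria}\label{sec:existence}

We use the truncated system in which \eqref{eq:smol} is imposed for $k\le N$, and $c_k=0$ for $k>N$. It preserves non-negativity. Its solutions satisfy \eqref{eq:weak} with ``$\le$'' for every $\varphi\ge0$, since only gain terms have been discarded. Taking $\varphi\equiv1$ shows that they are global and bounded on bounded time intervals, uniformly in $N$.

\begin{proposition}\label{prop:existence}
If the kernel is positive semidefinite, there is a solution for each initial condition $c^{\rm in}\in\ell^1_+$.
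\end{proposition}

\begin{proof}
We use a tail estimate of the kind known for product kernels \cite{Lau99}. Let $c^N$ solve the truncated system with data $c^{\rm in}_k$, $k\le N$. Fix $T>0$ and $n\in\N$, and put $x_k=c^N_k\chi_{\{k\ge n\}}$. For $\varphi_k=\min\{k/n,1\}$ the bracket in \eqref{eq:weak} is non-positive, and it equals $-1$ if $k,\ell\ge n$. Hence
\[
 \frac12\int_0^T\cA(x,x)\le\omega_n:=\sum_k\min\{k/n,1\}(c^{\rm in}_k+Ts_k),
\]
and $\omega_n\to0$ as $n\to\infty$. The Cauchy--Schwarz inequality for $\cA$ gives
\begin{equation}\label{eq:tail}
 \int_0^T\Bigl(\sum_{\ell\ge n}a_{k,\ell}c^N_\ell\Bigr)^2\le2a_{k,k}\,\omega_n .
\end{equation}
With $n=1$ this bounds $\ddt c^N_k$ in $L^2(0,T)$, uniformly in $N$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence each $c^N_k$ converges locally uniformly to some $c_k$. The limit satisfies \eqref{eq:tail} by Fatou's lemma. Therefore $\Lambda_k(c^N)\to\Lambda_k(c)$ in $L^2(0,T)$, and we can pass to the limit in the integrated equations.
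\end{proof}

\begin{proposition}[compare \cite{CS}]\label{prop:equilibrium}
For admissible coefficients there is at least one equilibrium.
\end{proposition}

\begin{proof}
The truncated flow leaves the compact convex set $\{c\ge0:\mom_1(c)\le\s_1/R_*\}\subset\R^N$ invariant. By Brouwer's theorem it has a stationary point $Q^N$ there. Taking $\varphi_k=k$ gives $R_*\mom_{1+\gamma}(Q^N)\le\s_1$, so a subsequence converges in $\ell^1_1$. As $a_{k,\ell}\le2A_*k\ell$, the limit is an equilibrium.
\end{proof}

\section{An inequality for the Hellinger distance}\label{sec:inequality}

The idea is that the geometric mean of two solutions is a supersolution of the equation with averaged loss rates. Summing over all sizes then leaves two squares with respect to $\cA$.

\begin{proposition}\label{prop:hellinger}
Let $c$ and $d$ be solutions with $\cA(c,d)\in L^1_{\rm loc}([0,\infty))$. Put $h=c-d$, $\eta_k=(\sqrt{c_k}-\sqrt{d_k})^2$ and $E(t)=E(c(t),d(t))$. Then $E$ is continuous, and for $0\le t_1\le t_2$
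\begin{equation}\label{eq:hellinger}
 E(t_2)+\int_{t_1}^{t_2}\Bigl(\sum_kr_k\eta_k+\frac14\cA(h,h)+\frac14\cA(\eta,\eta)\Bigr)\le E(t_1).
\end{equation}
\end{proposition}

\begin{proof}
Put $e_k=\sqrt{c_kd_k}$ and $\sigma=c+d$, so that $\eta=\sigma-2e$. The sequences $e$, $|h|$ and $\eta$ are bounded by $\sigma$. By Lemma~\ref{lem:number} and the hypothesis, $\cA(\sigma,\sigma)$ and $\sum_kr_k\sigma_k$ are locally integrable, so all sums and integrals below converge absolutely. Continuity of $E$ also follows from Lemma~\ref{lem:number}.

Fix $k$ and $\eps>0$, and let
\[
 e_k^\eps=\sqrt{(c_k+\eps)(d_k+\eps)},\qquad \theta=\sqrt{(d_k+\eps)/(c_k+\eps)}.
\]
Then $e_k^\eps$ is locally absolutely continuous, and $2\ddt e^\eps_k=\theta\ddt c_k+\theta^{-1}\ddt d_k$. For the gain and source terms we use
\[
 \theta c_ic_j+\theta^{-1}d_id_j\ge2e_ie_j,\qquad \theta+\theta^{-1}\ge2 ,
\]
and for the loss and removal terms we use $\theta c_k\le e_k^\eps$ and $\theta^{-1}d_k\le e_k^\eps$. This gives
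\[
 \ddt e_k^\eps\ge\frac12\sum_{i+j=k}a_{i,j}e_ie_j+s_k-e_k^\eps\Bigl(\frac12\Lambda_k(\sigma)+r_k\Bigr).
\]
Integrate in time, let $\eps\to0$ and sum over $k$:
\[
 \Bigl[\sum_ke_k\Bigr]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\Bigl(\frac12\cA(e,e)-\frac12\cA(e,\sigma)+\s_0-\sum_kr_ke_k\Bigr).
\]
We subtract twice this inequality from the sum of the balances \eqref{eq:number} for $c$ and $d$ on $[t_1,t_2]$. The source cancels, and
\[
 E(t_2)-E(t_1)\le-\int_{t_1}^{t_2}\Bigl(\sum_kr_k\eta_k+\frac12\cA(c,c)+\frac12\cA(d,d)-\cA(e,\sigma)+\cA(e,e)\Bigr).
\]
Finally, $\frac12\cA(c,c)+\frac12\cA(d,d)=\frac14\cA(h,h)+\frac14\cA(\sigma,\sigma)$ and $\frac14\cA(\sigma,\sigma)-\cA(e,\sigma)+\cA(e,e)=\frac14\cA(\eta,\eta)$.
\end{proof}

Since $|h_k|=\sqrt{\eta_k}(\sqrt{c_k}+\sqrt{d_k})$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:norm}
 \|c-d\|_{\ell^1_\mu}^2\le2E(c,d)\,\mom_{2\mu}(c+d).
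\end{equation}

\section{Uniqueness and convergence to equilibrium}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Let $c,d$ be solutions. Truncation and monotone convergence give $2\cA(c,d)\le\cA(c,c)+\cA(d,d)$. So Proposition~\ref{prop:hellinger} applies, and $\cA(h,h)\ge0$ almost everywhere. As $\eta\ge0$, we also have $\cA(\eta,\eta)\ge a_{\min}E^2$. The upper right Dini derivative of the continuous function $E$ therefore satisfies
\[
 D^+E\le-r_{\min}E-\frac{a_{\min}}4E^2 .
\]
This proves (ii) and, with Proposition~\ref{prop:existence}, also (i).

Thus the solutions define a non-expansive semigroup $(S_t)$ on $\ell^1_+$ with the metric $\sqrt E$. This space is complete, because $c\mapsto\sqrt c$ maps it isometrically onto the positive cone of $\ell^2$. By \eqref{eq:norm}, convergence in it implies convergence in $\ell^1$. If $r_{\min}>0$, then $S_1$ is a strict contraction and has a unique fixed point $Q$. Each $S_tQ$ is also fixed by $S_1$, so $S_tQ=Q$. If $a_{\min}>0$, then $E(S_tc,S_{t+t'}c)\le4/(a_{\min}t)$ for all $t'\ge0$. Hence $S_tc$ has a limit $Q$, and $S_{t'}Q=\lim_{t\to\infty}S_{t'+t}c=Q$. In both cases $Q$ is an equilibrium, and (ii) with $d=Q$ gives (iii).

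In the admissible case, Lemma~\ref{lem:moments} gives $E(c(T_c),Q)\le2M_0$. Since $r_{\min}\ge R_*$, part (iv) follows from (ii) and \eqref{eq:norm}, with $K_\mu^2=8M_0M_{2\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let $Q$ be given by Proposition~\ref{prop:equilibrium}. By Lemma~\ref{lem:moments} and $a_{k,\ell}\le2A_*k\ell$, Proposition~\ref{prop:hellinger} applies to $c$ and $Q$, and the lower bound on $\cA$ extends to $h=c-Q$. Write $2\kappa=(1-\Theta')R_*$, so that $\Theta<\Theta'<1$. Choose $T\ge T_c$ with $\sum_kw_k^2r_k^{-1}(c_k+Q_k)\le2\Theta'$ for $t\ge T$. For such $t$, Cauchy--Schwarz gives
\[
 -\frac14\cA(h,h)\le\frac12\Bigl(\sum_kr_k\eta_k\Bigr)\sum_k\frac{w_k^2}{r_k}(c_k+Q_k)\le\Theta'\sum_kr_k\eta_k .
\]
By \eqref{eq:hellinger}, $E(c(t),Q)\le2M_0\ee^{-2\kappa(t-T)}$, and \eqref{eq:norm} gives the estimate. Every equilibrium has finite mass, so uniqueness follows.
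\end{proof}

\begin{remark}\label{rem:compare}
One can always take $w_k=\sqrt{2A_*}\,k^\beta$. It then suffices that $2A_*\sup_c\limsup_t\mom_{2\beta-\gamma}<R_*$. The contraction argument of \cite[Section 4]{KT} needs more, namely at least $4A_*\mom_{\mu+\beta}<R_*$ at large times for some $\mu\ge1$.

For the Brownian kernel we have
\[
 \cA(h,h)=2\Bigl(\sum_kh_k\Bigr)^2+2\Bigl(\sum_kk^{1/3}h_k\Bigr)\Bigl(\sum_kk^{-1/3}h_k\Bigr),
\]
and $2xy\ge-\frac12(x-y)^2$ allows $w_k=(k^{1/3}-k^{-1/3})/\sqrt2$. With the sedimentation rate $r_k=R_*k^{2/3}$ we get $w_k^2/r_k\le1/(2R_*)$. Since $a_{k,\ell}\ge4$, Lemma~\ref{lem:number} gives $\ddt\mom_0\le\s_0-R_*\mom_0-2\mom_0^2$. So Theorem~\ref{thm:defect} applies whenever $\s_0<10R_*^2$. Each of the conditions in \cite[Theorem 1.5]{KT} requires $\s_1<R_*^2/32$ in this case.
\end{remark}

For monotone removal rates we use a comparison argument instead.

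\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
Suppose that $c\ne d$ are equilibria. Put $h=c-d$, $u_k=f_k(c_k+d_k)/2$ and $v_k=g_k(c_k+d_k)/2$. The sums $F=\sum_ku_k$ and $G=\sum_kv_k$ are positive, and they are finite because $\Lambda_1(c+d)<\infty$. For $k\ge1$ let $X_k=f_kh_k$, $Y_k=g_kh_k$ and $\rho_k=r_k/f_k$. We add the index $0$ by setting
\[
 u_0=v_0=\rho_0=0,\qquad X_0=-\sum_{k\ge1}X_k,\qquad Y_0=-\sum_{k\ge1}Y_k .
\]
Let $U=F\delta_0-u$ and $V=G\delta_0-v$, and let $*$ denote convolution on $\N_0$. The difference of the two stationary equations reads
\[
 \rho_kX_k+(V*X)_k+(U*Y)_k=0\qquad(k\ge1).
\]
This determines $h$ recursively from $(X_0,Y_0)$, so $(X_0,Y_0)\ne(0,0)$. After exchanging $c$ and $d$ if necessary, $GX_0+FY_0\ge0$. After exchanging $f$ and $g$ if necessary, also $X_0>0$.

Define a sequence $\Psi\ge0$ recursively by $\Psi_0=X_0/F$ and
\[
 (r_k+g_kF+f_kG)\Psi_k=g_k(u*\Psi)_k+f_k(v*\Psi)_k\qquad(k\ge1).
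\]
Put $X'=X-U*\Psi$ and $Y'=Y+V*\Psi+\rho\Psi$. Then $X'_0=0$ and $Y'_0\ge0$. For $k\ge1$ we have $g_kX'_k=f_kY'_k$ and
\[
 \rho_kX'_k+(V*X')_k+(U*Y')_k=\sum_{j=0}^{k-1}(\rho_k-\rho_j)u_{k-j}\Psi_j\ge\rho_ku_k\Psi_0 .
\]
The left-hand side equals $(\rho_k+G+Fg_k/f_k)X_k'-(v*X')_k-(u*Y')_k$. By induction $X',Y'\ge0$, and $X'_k>0$ whenever $u_k>0$. Moreover
\[
 \sum_{k=0}^n(X_k-X'_k)=\sum_{j=0}^n\Psi_j\sum_{\ell>n-j}u_\ell\ge0 .
\]
Hence $\sum_{k\ge0}X_k>0$, contrary to the definition of $X_0$.
\end{proof}

\section{Examples with several equilibria and with oscillations}\label{sec:examples}

We now prove Theorem~\ref{thm:counter}. Assume \eqref{eq:indef} and fix $\gamma>\beta$. The mechanism resembles substrate inhibition in enzyme kinetics. Large clusters absorb small ones, but they survive only if their first absorptions occur in a prescribed order. An excess of one small species therefore destroys the clusters that would consume it.

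\subsection{Reduction to finitely many sizes}

By \eqref{eq:indef} we have $a_{k,\ell}\le A(k\ell)^\beta$ for some $A$. Hence $\cC$ is a bounded quadratic map from $\ell^1_{1+\beta}$ to $\ell^1_1$. We will choose a finite set $I\subset\N$ and take
\begin{equation}\label{eq:outside}
 r_k=\Omega k^\gamma,\qquad s_k=0\qquad\text{for }k\notin I,
\end{equation}
with $\Omega$ large. This suffices, since replacing $c(t)$ by $\Omega^{-1}c(t/\Omega)$ turns $(a,r,s)$ into $(a,r/\Omega,s/\Omega^2)$. Vectors in $\R^I$ are extended by zero.

\begin{lemma}\label{lem:extension}
Let $I$ be finite and $x\in(0,\infty)^I$. For large $\Omega$ there is a non-negative $Q\in\ell^1_{1+\gamma}$ such that $Q=x$ on $I$, $\cC_k(Q)=\Omega k^\gamma Q_k$ for $k\notin I$, and $\|Q-x\|_{\ell^1_{1+\gamma}}=O(1/\Omega)$.
\end{lemma}

\begin{proof}
For large $\Omega$, the map $\xi\mapsto(\Omega^{-1}k^{-\gamma}\cC_k(x+\xi))_{k\notin I}$ is a contraction of the unit ball of $\ell^1_{1+\gamma}(\N\setminus I)$, and its fixed point $\xi$ has norm $O(1/\Omega)$. Put $Q=x+\xi$. For $k\notin I$,
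\[
 \bigl(\Omega k^\gamma+\Lambda_k(Q)\bigr)Q_k=\frac12\sum_{i+j=k}a_{i,j}Q_iQ_j .
\]
The first factor is positive for large $\Omega$, as $|\Lambda_k(Q)|\le Ck^\beta$. So $Q\ge0$ by induction on $k$.
\end{proof}

\subsection{The finite system}

Let $e_1,e_2,e_3$ be the unit vectors of $\R^3$, and write $|z|=z_1+z_2+z_3$. For $M\in\N$ let
\[
 \Gamma=\{0,e_1\}\cup\{2e_1+je_3:0\le j\le9\}\cup\{2e_1+10e_3+m:m\in\N_0^3,\ |m|<M\}.
\]
For $z\in\R^3$ and $y\in\R^\Gamma$, with $y_m=0$ for $m\notin\Gamma$, define
\begin{equation}\label{eq:limit}
 \Phi_i(z,y)=-z_i\sum_{m\in\Gamma}y_m\quad(i=1,2,3),\qquad
 \Xi_m(z,y)=\sum_{i=1}^3z_iy_{m-e_i}-|z|y_m\quad(m\in\Gamma).
\end{equation}
Inequalities between vectors are meant in every component. For $z>0$ and $\sigma\in\R^\Gamma$, the triangular system $\Xi(z,y)=-\sigma$ has a unique solution $y(z,\sigma)$. It is homogeneous of degree $-1$ in $z$, and it is positive if $\sigma\ge0$ and $\sigma_0>0$.

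For $\sigma=\delta_0$, the number $|z|y_m$ is the probability that a walk from $0$, with steps $e_i$ of probability $z_i/|z|$, reaches $m$ without leaving $\Gamma$. The only path in $\Gamma$ to $2e_1+10e_3$ consists of two steps $e_1$ followed by ten steps $e_3$. After it the walk visits exactly $M$ points of the last part of $\Gamma$. Therefore
\[
 Y(z):=\sum_my_m(z,\delta_0)=\frac{n(z/|z|)}{|z|},\qquad
 n(p):=1+p_1+p_1^2\sum_{j=0}^9p_3^j+Mp_1^2p_3^{10}.
\]
From now on $p=\frac1{13}(1,10,2)$ and $\kappa_j=p_j\partial_jY(p)/Y(p)$. As $M\to\infty$, we have $Y/M\to z_1^2z_3^{10}|z|^{-13}$ in $C^1$ near $p$, so $(\kappa_1,\kappa_2,\kappa_3)\to(1,-10,8)$. We fix $M$ such that
\begin{equation}\label{eq:M}
 n(p)>26,\qquad\kappa_1>0,\qquad-\kappa_1\kappa_2>(2+\kappa_1)^2 .
\end{equation}

Next we obtain \eqref{eq:limit} as a limit of coagulation operators. Let $q=M+20$. Let $\bk=(k_1,k_2,k_3)$ be a permutation of $(q,q^2,q^3)$ such that the numbers $b_i=\lim_\ell a_{k_i,\ell}/\ell^\beta$ satisfy $b_1\le b_2$. For large $L\in\N$ put
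\[
 I=\{k_1,k_2,k_3\}\cup\{L+m\cdot\bk:m\in\Gamma\}.
\]
We call the sizes in these two sets small and large. Neither the sum of two small sizes nor the sum of two large sizes lies in $I$. By uniqueness of expansions in base $q$, the size $k_i+L+m\cdot\bk$ with $m\in\Gamma$ lies in $I$ exactly when $m+e_i\in\Gamma$.

Let $\omega_L$ be the maximum of $L^{-2\beta}a_{k,\ell}$ over large $k,\ell\in I$, and let $\eps=(\omega_L+L^{-\beta})^{1/4}$. By \eqref{eq:indef}, $\eps\to0$ as $L\to\infty$. We parametrise $x\in\R^I$ by
\begin{equation}\label{eq:scaling}
 x_{k_i}=\frac{\eps z_i}{b_i},\qquad x_{L+m\cdot\bk}=\frac{y_m}{\eps L^\beta},
\end{equation}
and write $\Phi^L_i(z,y)=\cC_{k_i}(x)$ and $\Xi^L_m(z,y)=\cC_{L+m\cdot\bk}(x)$. In these quadratic polynomials, collisions of two small clusters have coefficients $O(\eps^2)$. Collisions of two large clusters have coefficients at most $\omega_L/\eps^2\le\eps^2$. Mixed collisions have coefficients $a_{k_i,L+m\cdot\bk}/(b_iL^\beta)\to1$. Hence
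\begin{equation}\label{eq:coeff}
 (\Phi^L,\Xi^L)\to(\Phi,\Xi)\quad\text{coefficientwise as }L\to\infty .
\end{equation}

\subsection{Two equilibria}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
We choose two states first, and then the forcing. Let $(z,y)=(p,y(p,\delta_0))$. By \eqref{eq:M}, $-\Phi_i(z,y)=p_in(p)>2$ for each $i$. Since $n(e_2)=1$, there are $p'>0$ near $e_2$ with $|p'|=1$, and $\sigma'>\delta_0$ near $\delta_0$, such that $\sum_my_m(p',\sigma')<2$. Let $(z',y')=(Tp',T^{-1}y(p',\sigma'))$. For large $T$,
\begin{align*}
 z&<z', & -\Phi(z,y)&>-\Phi(z',y')>0,\\
 y'&<y, & -\Xi(z',y')&=\sigma'>\delta_0=-\Xi(z,y).
\end{align*}
Fix a large $L$ and define $x,x'$ by \eqref{eq:scaling}. Then extend them to $Q,Q'$ by Lemma~\ref{lem:extension}, with the same large $\Omega$. By \eqref{eq:coeff} and continuity of $\cC$, each $k\in I$ satisfies either
\[
 0<Q_k<Q_k'\quad\text{and}\quad-\cC_k(Q)>\max\{0,-\cC_k(Q')\},
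\]
or the same inequalities with $Q$ and $Q'$ exchanged. In both cases the numbers
\[
 r_k:=\frac{\cC_k(Q')-\cC_k(Q)}{Q_k'-Q_k},\qquad s_k:=r_kQ_k-\cC_k(Q)=r_kQ'_k-\cC_k(Q')\qquad(k\in I)
\]
are positive. With these rates and \eqref{eq:outside}, both $Q$ and $Q'$ are equilibria.
\end{proof}

\subsection{Periodic solutions}

Consider real operators $J(\tau)=J(0)-\tau P$ with $P$ bounded. We call $\tau_0$ a \emph{Hopf point} if the spectrum of $J(\tau_0)$ on the imaginary axis consists of two algebraically simple eigenvalues $\pm i\omega$, $\omega>0$, and the continuation $\lambda(\tau)$ of $i\omega$ satisfies $\operatorname{Re}\lambda'(\tau_0)\ne0$. We use the following special case of the Hopf bifurcation theorem of Crandall and Rabinowitz.

\begin{theorem}[{\cite[Theorem 1.11]{CR}}]\label{thm:hopf}
Let $\tau_0$ be a Hopf point. Suppose that $J(\tau_0)$ has compact resolvent and generates an analytic semigroup on a Banach space $Z$. Let $\mathcal N$ be a bounded quadratic map from a fractional power space $Z^\vartheta$, $0\le\vartheta<1$, to $Z$. Then there are $\tau_j\to\tau_0$ and non-constant periodic solutions of $\ddt\xi=J(\tau_j)\xi+\mathcal N(\xi)$ which tend to zero in $Z^\vartheta$, uniformly in time.
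\end{theorem}

We will find a Hopf point for a $2\times2$ matrix and carry it over to the full system by three applications of the next lemma.

\begin{lemma}\label{lem:schur}
Let $A-\tau P$ be a family of real matrices with a Hopf point $\tau_0$, and let
\[
 J_j(\tau)=\begin{pmatrix}A_j-\tau P&B_j\\C_j&D_j\end{pmatrix}
\]
be real block operators. Here $D_j$ is closed in a Banach space, $B_j$ is bounded on the domain of $D_j$ with its graph norm, and $A_j,C_j$ are bounded. Suppose that $H=\{\operatorname{Re}\lambda>-1\}$ lies in the resolvent set of $D_j$, and that the matrices
\[
 S_j(\lambda)=A_j+B_j(\lambda-D_j)^{-1}C_j
\]
are uniformly bounded on $H$ and converge to $A$ locally uniformly on $H$. Then $J_j$ has, for large $j$, a Hopf point $\tau_j$, and $\tau_j\to\tau_0$.
\end{lemma}

\begin{proof}
On $H$, the Schur factorisation writes $\lambda-J_j(\tau)$ as a product of $\diag(\lambda+\tau P-S_j(\lambda),\lambda-D_j)$ and two invertible triangular factors, holomorphic in $\lambda$. So the spectrum in $H$ consists, with algebraic multiplicities, of the zeros of $\det(\lambda+\tau P-S_j(\lambda))$. For $\tau$ near $\tau_0$ these lie in a fixed bounded set. The determinants converge to $\det(\lambda+\tau P-A)$ locally uniformly, together with their derivatives. By Rouch\'e's theorem and the implicit function theorem, for large $j$ and $\tau$ in a fixed neighbourhood of $\tau_0$, the only zeros in a thin strip around the imaginary axis are a simple pair $\lambda_j(\tau),\overline{\lambda_j(\tau)}$, and $\lambda_j\to\lambda$ in $C^1$. Thus $\operatorname{Re}\lambda_j$ has a transversal zero $\tau_j\to\tau_0$.
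\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
Let $z^*=n(p)p$ and $y^*=y(z^*,\delta_0)$. By homogeneity, $Y(z^*)=1$ and $z_j^*\partial_jY(z^*)=\kappa_j$.

\emph{Step 1: the small sizes.} Consider the vector field
\begin{equation}\label{eq:reduced}
 z\mapsto\bigl(-b_iz_iY(z)-\rho_iz_i\bigr)_{i=1,2,3},\qquad\rho_1=b_1,\quad\rho_2=\tau .
\end{equation}
Its Jacobian at $z^*$ is conjugate, by $\diag(z^*)$, to the matrix with entries $-(b_i+\rho_i)\delta_{ij}-b_i\kappa_j$. The upper left block of this matrix is
\[
 \begin{pmatrix}-b_1(2+\kappa_1)&-b_1\kappa_2\\-b_2\kappa_1&-b_2(1+\kappa_2)-\tau\end{pmatrix}.
\]
Its trace vanishes at $\tau_0=-b_2(1+\kappa_2)-b_1(2+\kappa_1)$. Since \eqref{eq:M} implies $-\kappa_2>4+\kappa_1$, and $b_2\ge b_1$, we have $\tau_0>0$. At $\tau_0$ the determinant is $-b_1b_2\kappa_1\kappa_2-b_1^2(2+\kappa_1)^2$, which is positive by \eqref{eq:M}. So $\tau_0$ is a Hopf point of the block, with $\operatorname{Re}\lambda'=-1/2$. Lemma~\ref{lem:schur} applies as $\rho_3\to\infty$. We fix $\rho_3>0$ so large that the Jacobian of \eqref{eq:reduced} has a positive Hopf point.

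\emph{Step 2: the sizes in $I$.} Let $x$ correspond to $(z^*,y^*)$ by \eqref{eq:scaling}, and set
\[
 r_{k_i}=\rho_i/\eps,\qquad r_{L+m\cdot\bk}=\theta_L\,\eps L^\beta .
\]
Here $\theta_L>0$ tends to zero so slowly that $\theta_Ly^*>\Xi^L(z^*,y^*)$, which is possible because $\Xi^L(z^*,y^*)\to-\delta_0$. Since also $\Phi^L(z^*,y^*)\to-z^*<0$, for large $L$ and all $\tau>0$ we have
\begin{equation}\label{eq:source}
 r_kx_k-\cC_k(x)>0\qquad(k\in I).
\end{equation}
In the coordinates $(z,y)$, the Jacobian of $(\cC_k(x)-r_kx_k)_{k\in I}$, multiplied by $\eps$, is
\[
 \begin{pmatrix}b\,\partial_z\Phi^L-\rho&b\,\partial_y\Phi^L\\ \delta^{-1}\partial_z\Xi^L&\delta^{-1}(\partial_y\Xi^L-\theta_L)\end{pmatrix},\qquad
 \delta=\frac1{\eps^2L^\beta}\le\eps^2 ,
\]
where $b=\diag(b_i)$, $\rho=\diag(\rho_i)$, and derivatives are taken at $(z^*,y^*)$. The matrix $\partial_y\Xi$ is triangular with diagonal entries $-|z^*|$. Hence, for large $L$,
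\[
 S_L(\lambda)=b\,\partial_z\Phi^L-\rho+b\,\partial_y\Phi^L\,(\delta\lambda+\theta_L-\partial_y\Xi^L)^{-1}\partial_z\Xi^L
\]
is defined and uniformly bounded on $H$. It converges locally uniformly to $b\,\partial_z\Phi-\rho-b\,\partial_y\Phi(\partial_y\Xi)^{-1}\partial_z\Xi$, which by the chain rule is the Jacobian of \eqref{eq:reduced}. By Lemma~\ref{lem:schur} we can fix $L$ such that the Jacobian on $\R^I$ has a positive Hopf point with respect to the parameter $r_{k_2}$.

\emph{Step 3: all sizes.} Extend $x$ to $Q$ by Lemma~\ref{lem:extension}, and note that $Q$ does not depend on $r_{k_2}$. Use \eqref{eq:outside}, and set $s_k=r_kQ_k-\cC_k(Q)$ for $k\in I$. By \eqref{eq:source}, these values are positive for large $\Omega$ and $r_{k_2}$ near the Hopf point. Then $Q$ is an equilibrium, and $c=Q+\xi$ satisfies \eqref{eq:smol} if
\[
 \ddt\xi=J\xi+\cC(\xi),\qquad J=\cC'(Q)-\diag(r_k).
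\]
We regard $J$ as an operator in $Z=\ell^1_1=\R^I\times\ell^1_1(\N\setminus I)$ with domain $\ell^1_{1+\gamma}$. The derivative $\cC'(Q)\colon\ell^1_{1+\beta}\to\ell^1_1$ is bounded uniformly in $\Omega$. For $\lambda\in H$ and $\Omega\ge2$, multiplication by $(\lambda+\Omega k^\gamma)^{-1}$ has norm at most $2/\Omega$ from $\ell^1_1$ to $\ell^1_{1+\gamma}$. By a Neumann series, the resolvent of the lower right block of $J$ exists on $H$ for large $\Omega$ and has norm $O(1/\Omega)$ between these spaces. The upper left block converges to the Jacobian of Step~2. By Lemma~\ref{lem:schur}, for large $\Omega$ the family $J$ has a Hopf point close to that of Step~2.

The operator $-\diag(r_k)$ has compact resolvent and generates an analytic semigroup on $Z$. Its fractional power space of order $\beta/\gamma<1$ is $\ell^1_{1+\beta}$. All three properties persist under the lower order perturbation $\cC'(Q)$, see \cite[Section 1.4]{Hen}. Theorem~\ref{thm:hopf} therefore gives a non-constant periodic $c=Q+\xi$ satisfying \eqref{eq:smol}, with $\xi$ as small as we wish in $\ell^1_{1+\beta}$.

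It remains to check that $c\ge0$. For $k\in I$ this holds because $Q_k>0$. For $k\notin I$, at a time where the periodic function $c_k$ is minimal we have
\[
 \bigl(\Omega k^\gamma+\Lambda_k(c)\bigr)c_k=\frac12\sum_{i+j=k}a_{i,j}c_ic_j ,
\]
and $c_k\ge0$ follows by induction as in Lemma~\ref{lem:extension}.
\end{proof}

\begin{remark}
Once $I$ is fixed, the values of the kernel outside $I\times I$ enter both proofs only through the bound $a_{k,\ell}\le A(k\ell)^\beta$. Replacing them by $1$ gives bounded kernels with two equilibria or with a periodic solution. So there is no choice of $\alpha,\beta,\gamma$ for which the growth conditions \eqref{eq:adm} alone imply convergence to equilibrium.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BCJRZ} R.~C. Ball, C.~Connaughton, P.~P. Jones, R.~Rajesh and O.~Zaboronski, Collective oscillations in irreversible coagulation driven by monomer inputs and large-cluster outputs, \emph{Phys. Rev. Lett.} 109 (2012), 168304.

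\bibitem{BT} A.~Bhattacharya and S.~Throm, Convergence to equilibrium for a class of coagulation-fragmentation equations without detailed balance, arXiv:2602.10059 (2026).

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, \emph{Arch. Rational Mech. Anal.} 67 (1977), 53--72.

\bibitem{CS} J.~G. Crump and J.~H. Seinfeld, On existence of steady-state solutions to the coagulation equations, \emph{J. Colloid Interface Sci.} 90 (1982), 469--476.

\bibitem{Dub} P.~B. Dubovskii, \emph{Mathematical Theory of Coagulation}, Seoul National University, 1994.

\bibitem{FLNV} M.~A. Ferreira, J.~Lukkarinen, A.~Nota and J.~J.~L. Vel\'azquez, Stationary non-equilibrium solutions for coagulation systems, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 809--875.

\bibitem{FM} N.~Fournier and S.~Mischler, Exponential trend to equilibrium for discrete coagulation equations with strong fragmentation and without a balance condition, \emph{Proc. R. Soc. Lond. A} 460 (2004), 2477--2486.

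\bibitem{HZ} E.~M. Hendriks and R.~M. Ziff, Coagulation in a continuously stirred tank reactor, \emph{J. Colloid Interface Sci.} 105 (1985), 247--256.

\bibitem{Hen} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KT} C.~Kuehn and S.~Throm, Smoluchowski's discrete coagulation equation with forcing, \emph{NoDEA Nonlinear Differential Equations Appl.} 26 (2019). Numbering refers to arXiv:1801.03083.

\bibitem{Lau99} Ph.~Lauren\c{c}ot, Global solutions to the discrete coagulation equations, \emph{Mathematika} 46 (1999), 433--442.

\bibitem{Lau20} Ph.~Lauren\c{c}ot, Stationary solutions to Smoluchowski's coagulation equation with source, \emph{North-West. Eur. J. Math.} 6 (2020), 139--166.

\bibitem{NPSV} B.~Niethammer, R.~L. Pego, A.~Schlichting and J.~J.~L. Vel\'azquez, Oscillations in a Becker--D\"oring model with injection and depletion, arXiv:2102.06751 (2021).

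\bibitem{NZ} R.~Normand and L.~Zambotti, Uniqueness of post-gelation solutions of a class of coagulation equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 189--215.

\bibitem{Nor} J.~R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, \emph{Ann. Appl. Probab.} 9 (1999), 78--109.

\bibitem{PV} R.~L. Pego and J.~J.~L. Vel\'azquez, Temporal oscillations in Becker--D\"oring equations with atomization, arXiv:1905.02605 (2019).

\end{thebibliography}

\end{document}
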